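\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{estimate}{Dilation Estimate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\dil}{\operatorname{dil}}
\newcommand{\sd}{\operatorname{sd}}

\title{A short proof of Guth's theorem on area-expanding embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth determined, up to a dimensional constant, which rectangles admit
$k$-expanding embeddings into which others. We give a short proof of his
theorem, including the version for maps of arbitrary non-zero degree. All the
lower bounds come from one extension lemma for chain maps, used twice.
\end{abstract}

\maketitle

A smooth embedding is \emph{$k$-expanding} if it never decreases the volume of
a $k$-dimensional surface. Throughout, $R$ and $S$ are open $n$-dimensional
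rectangles with sides $R_1\le\dots\le R_n$ and $S_1\le\dots\le S_n$. For
$0\le j<k\le l\le n$, put
$$P_{j,l}(R)=(R_1\cdots R_j)^{\frac{l-j}{k-j}}\,R_{j+1}\cdots R_l .$$
Guth \cite{G1,G3} proved that these numbers decide, up to a constant, whether
$S$ has a $k$-expanding embedding in $R$.

\begin{theorem}[Guth]
There is $c(n)>0$ such that, whenever $S$ has a $k$-expanding embedding in $R$,
$$P_{j,l}(R)\ge c(n)\,P_{j,l}(S)\qquad\text{for all }0\le j<k\le l\le n.$$
\end{theorem}

\begin{theorem}[Guth]
There is $C(n)$ such that $S$ has a $k$-expanding embedding in $R$ whenever
$$P_{j,l}(R)\ge C(n)\,P_{j,l}(S)\qquad\text{for all }0\le j<k\le l\le n.$$
\end{theorem}

Theorem 1 is the difficult half. The case $j=0$ follows from the sweepout
estimate of Almgren and Gromov \cite{Gr}, and the case $l=n$ was derived from a
width-volume inequality in \cite{G2}. The general case was proved in Guth's
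thesis \cite{G1} and simplified in \cite{G3}, which is the simplest earlier
proof known to us. The aim of this paper is to simplify it further. We assume
only the basic properties of currents and of barycentric subdivision. We write
$x\lesssim y$ when $x\le C(n)y$.

\vskip5pt
{\bf Overview of Guth's argument}
\vskip5pt

Consider the case $j=1$, $k=2$, $l=3$, with $S_1=S_2=1$. Let $\Phi$ be the
inverse of the embedding, so that $\Phi$ does not increase areas. Choose $L$ so
that $R_1L$ is a small constant, and suppose that $R_1<L\le R_2$. A slice of
$R$ of size $R_1\times R_2\times R_3$ is made of about $R_2R_3/L^2$ prisms of
height $R_1$ and width $L$. The image of a prism may have large volume, but its
relative boundary has small area. An isoperimetric inequality lets us replace
that image by a chain of small volume with the same boundary. Guth calls this
\emph{tightening}. A tightened slice has volume
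$\lesssim R_2R_3/L^2\lesssim R_1^2R_2R_3$. If the tightened slices still sweep
out $S$, then one of them has volume $\gtrsim S_3$, which is the required
inequality.

The difficulty is to show that they do still sweep out $S$, that is, that
tightening preserves the degree. In \cite{G3} this is done by tightening a
sequence of finer and finer grids and building a chain homotopy between each
two consecutive results.

\vskip5pt
{\bf Tightening all simplices at once}
\vskip5pt

We keep Guth's idea of tightening at a well-chosen scale, but we change the
object that is tightened. In place of a grid we use \emph{all} affine simplices
of diameter at most $L$, as in a Vietoris--Rips complex. This costs nothing in
the estimates, since they involve only the number of faces of a single simplex.
Very small simplices need no tightening, so we leave them alone. Now a
triangulation at scale $L$ is homologous, inside this complex, to its very fine
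subdivisions, where nothing has been changed. So the degree is preserved
automatically.

The same step with $L=\infty$ proves the sweepout estimate, because a rectangle
is a sum of at most $n!$ large simplices. Thus one lemma replaces the Key Lemma
and both homotopy lemmas of \cite{G3}. We also do without the isoperimetric
profile of a rectangle, the Federer--Fleming deformation theorem, the reduction
to an extremal $j$, and the separate treatment of $j=0$. For Theorem 2, a
concave envelope replaces the recursive construction of linear maps in
\cite{G3}.

\vskip5pt

Section 1 proves the one filling inequality we need. Section 2 states the
general form of Theorem 1. Section 3 contains the extension lemma. It is
applied to sweepouts in Section 4 and to tightening in Section 5, where the
proof of Theorem 1 ends. Section 6 proves Theorem 2.

\section{Filling small cycles}

A \emph{chain} in $S$ is a locally integral current in the open set $S$. The
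boundary operator does not see $\partial S$, so our cycles are relative cycles.
We write $|z|$ for the mass of $z$, and $[S]$ for the $n$-cycle defined by $S$.
The $p$-dilation of a smooth map is $\dil_p\Phi=\sup\|\Lambda^p d\Phi\|$. We
use the following standard facts \cite[\S\S26--28]{Si}.

\begin{itemize}
\item Chains of dimension greater than $n$ vanish, and so do $0$-chains of mass
less than $1$.
\item A smooth map $\Phi$ that is proper on the support of a $p$-chain $z$
gives a chain $\Phi_\# z$, with $\partial\Phi_\# z=\Phi_\#\partial z$ and
$|\Phi_\# z|\le(\dil_p\Phi)|z|$. Applied to $[0,1]\times z$, this gives the
chain swept out by a homotopy.
\item If $z$ is a cycle, then for almost every $t$ the slice
$z(t)=\partial(z\llcorner\{x_n<t\})$ is a cycle in $S\cap\{x_n=t\}$, and
$\int|z(t)|\,dt\le|z|$.
\end{itemize}

The next lemma is a classical consequence of the work of Federer and Fleming
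\cite{FF}. We prove it directly by cutting and projecting. Similar arguments in
a cube appear in \cite{D,AHK}.

\begin{lemma}\label{fill}
There is $A=A(n)\ge1$ with the following property. If all sides of $S$ are at
least $1$, then every cycle $z$ in $S$ with $|z|<1/A$ bounds a chain of mass at
most $A|z|$.
\end{lemma}

\begin{proof}
If $z$ has dimension $0$, then $z=0$. This settles $n=0$, with $A(0)=1$. We
induct on $n$, putting $A'=A(n-1)$ and $A=(2+A')(1+2A')$.

Let $N=\lfloor S_n\rfloor$. For $1\le i\le N$, choose $t_i\in(i-1,i)$ so that
$\sum|z(t_i)|\le|z|$. By induction, $z(t_i)=\partial y_i$ for a chain $y_i$ in
the wall $W_i=S\cap\{x_n=t_i\}$, and $\sum|y_i|\le A'|z|$. Set $t_0=0$,
$t_{N+1}=S_n$ and $y_0=y_{N+1}=0$. Then $z$ is the sum of the cycles
$$w_i=z\llcorner\{t_i\le x_n<t_{i+1}\}+y_i-y_{i+1},\qquad 0\le i\le N.$$
Each lies in a slab of height at most $2$, and
$\sum|w_i|\le(1+2A')|z|<1/A'$.

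Slide $w_0$ down and $w_N$ up until they have left $S$. The chains they sweep
out in $S$ fill them, with mass at most $2|w_0|$ and $2|w_N|$. Push each other
$w_i$ vertically into $W_i$. This sweeps out mass at most $2|w_i|$ and leaves a
cycle in $W_i$ of mass at most $|w_i|$, which we fill by induction. The
resulting filling of $z$ has mass at most $(2+A')\sum|w_i|\le A|z|$.
\end{proof}

\section{Statement of the dilation estimate}

We will prove the following statement, which combines Estimates 1 and 2 of
\cite{G3}. Let $Q_i=S_i/R_i$.

\begin{estimate}
Let $U\subset R$ be open, and let $\Phi:U\to S$ be a proper smooth map of
degree $D\ne0$. Put $D_l=1$ for $l<n$ and $D_n=|D|$. Then, for
$0\le j<k\le l\le n$,
\begin{equation}\label{main}
\dil_k\Phi\ \gtrsim\ Q_1\cdots Q_j\,(D_l\,Q_{j+1}\cdots Q_l)^{\frac{k-j}{l-j}}.
\end{equation}
\end{estimate}

Here degree $D$ means that $\Phi_\#[U]=D[S]$. A map of pairs
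$(\overline U,\partial U)\to(\overline S,\partial S)$, as in \cite{G3},
restricts on the preimage of $S$ to a proper map of the same degree. Theorem 1
is the case where $\Phi$ is the inverse of the embedding, so that
$\dil_k\Phi\le1$ and $|D|=1$.

The norm of $\Lambda^p d\Phi$ is the product of the $p$ largest singular values
of $d\Phi$, and their geometric mean does not increase with $p$. Hence
\begin{equation}\label{sing}
\dil_p\Phi\le(\dil_k\Phi)^{p/k}\qquad\text{for }p\ge k.
\end{equation}

\section{Complexes of cycles on affine simplices}

Let $B$ be a closed rectangle of dimension $m\le n$, possibly a point. A
\emph{$p$-simplex} in $B$ is an affine map from the standard $p$-simplex to
$B$, which may be degenerate. We measure diameters in the sup norm. For
$0<r\le\infty$, let $K_r(B)$ be the chain complex freely generated by the
simplices of diameter at most $r$, modulo those contained in $\partial B$. An
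$m$-cycle of $K_r(B)$ is \emph{fundamental} if the current it defines is $[B]$.

We need two textbook operations \cite[proof of Proposition 2.21, and
\S3.B]{H}.

\begin{itemize}
\item Barycentric subdivision is a chain map $\sd$ with
$1-\sd=\partial H+H\partial$. Both $\sd$ and $H$ send a simplex to a
combination of simplices contained in it, so they act on $K_r(B)$. Subdivision
preserves fundamental cycles, and iterating it makes diameters tend to $0$.
\item The cross product of a $p$-simplex and a $p'$-simplex is a signed sum of
$\binom{p+p'}{p}$ simplices triangulating their product. It gives a chain map
$K_r(B)\otimes K_r(B')\to K_r(B\times B')$, and a product of fundamental cycles
is fundamental.
\end{itemize}

In particular, if $B$ is divided by a grid into $N$ boxes with sides at most
$r$, then the product of its $m$ subdivided edges is a fundamental cycle in
$K_r(B)$ with $m!\,N$ simplices.

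A \emph{complex of cycles} over $B$ is a homomorphism $f$ into the chains of
$S$ that raises dimension by $n-m$ and commutes with $\partial$. Its domain is
a subcomplex of $K_\infty(B)$ containing $K_r(B)$ for some $r>0$. It has
\emph{degree $D$} if $f(c)=D[S]$ for every fundamental cycle $c$ in its domain.
This is Almgren's notion \cite{A}, under Guth's name for it, except that they
take the domain to be the chain complex of one polyhedron.

\begin{lemma}\label{degree}
If a complex of cycles $F$ on $K_L(B)$ extends a complex of cycles $f$ of
degree $D$, then $F$ has degree $D$.
\end{lemma}

\begin{proof}
Let $c\in K_L(B)$ be fundamental. Then $c-\sd c=\partial Hc$, and $F(Hc)=0$
because it has dimension $n+1$. So $F(c)=F(\sd c)=F(\sd^2c)=\cdots$. For large
$s$, the fundamental cycle $\sd^sc$ lies in the domain of $f$.
\end{proof}

We construct extensions one dimension at a time, as in \cite{A,Gr,G3}. Let
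$M=((n+2)A)^{n+1}$, where $A$ is the constant of Lemma \ref{fill}.

\begin{lemma}[Extension lemma]\label{ext}
Let $S_1\ge1$, $q\ge0$ and $0<r\le L\le\infty$. Let $f$ be a complex of cycles
of degree $D$, defined on those simplices of $K_L(B)$ that have dimension at
most $q$ or diameter at most $r$. Suppose that $|f(\sigma)|\le\delta<1/M$ for
each such simplex of dimension at least $q$.

Then $f$ extends to a complex of cycles $F$ of degree $D$ on $K_L(B)$, with
$|F(\sigma)|\le M\delta$ for every simplex of dimension at least $q$.
\end{lemma}

\begin{proof}
Put $\delta_p=((n+2)A)^{p-q}\delta$. By induction on $p=q,\dots,m+1$, we define
$F$ on $p$-simplices so that $|F(\sigma)|\le\delta_p$. We set $F=f$ wherever
$f$ is defined, which takes care of $p=q$. For any other $p$-simplex $\sigma$,
the chain $F(\partial\sigma)$ is already defined. It is a cycle, and
$$|F(\partial\sigma)|\le(p+1)\delta_{p-1}\le\delta_p/A\le M\delta/A<1/A.$$
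Let $F(\sigma)$ be the filling given by Lemma \ref{fill}. For $p>m+1$, the
chain $F(\partial\sigma)$ has dimension greater than $n$, and we set
$F(\sigma)=0$. The degree is $D$ by Lemma \ref{degree}.
\end{proof}

\section{A lower bound for sweepouts}

Our first use of the extension lemma gives a form of the Almgren--Gromov
estimate.

\begin{lemma}\label{sweep}
Let $S_1\ge1$, let $B$ have dimension $n-l$, and let $g$ be a complex of cycles
of degree $D\ne0$ on $K_r(B)$. Then
$$\sup_\tau|g(\tau)|\gtrsim D_l\,S_1\cdots S_l,$$
where $\tau$ ranges over the simplices of $K_r(B)$ of all dimensions.
\end{lemma}

\begin{proof}
If $l=n$, then $B$ is a point and $g$ sends it to $D[S]$. Suppose that $l<n$,
and put $\delta=\sup|g(\tau)|/(S_1\cdots S_l)$. Push $g$ forward by the
diagonal map from $S$ onto the unit cube. For $l\le p\le n$, this map has
$p$-dilation $1/(S_1\cdots S_p)\le1/(S_1\cdots S_l)$. So every simplex is now
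sent to a chain of mass at most $\delta$.

Suppose that $\delta<1/(n!\,M)$. Apply Lemma \ref{ext} in the unit cube with
$q=0$ and $L=\infty$. There is a fundamental cycle $c\in K_\infty(B)$ with at
most $n!$ simplices, so $|D|=|F(c)|\le n!\,M\delta<1$. This is a contradiction.
\end{proof}

\section{Tightening, and the proof of the estimate}

Let $\Phi$ be as in the Dilation Estimate, and let $\lambda=\dil_k\Phi$. We may
assume that $\lambda$ is finite. It is positive because $D\ne0$. Define
$$V(L)=\prod_{i=1}^k\min(R_i,L),\qquad \epsilon=\frac1{2n^nM}.$$

\begin{prop}\label{tight}
Suppose that $S_1\ge1$, $0<L\le R_k$ and $\lambda V(L)\le\epsilon$. Then, for
$k\le l\le n$,
$$D_l\,S_1\cdots S_l\ \lesssim\ \lambda\,L^{k-l}\,R_1\cdots R_l .$$
\end{prop}

\begin{proof}
Let $a<k$ be the number of sides of $R$ shorter than $L$, and put $q=k-a$.
Write $\overline R=Z\times Y\times X$, where $X$ has sides $R_1,\dots,R_a$,
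$Y$ has sides $R_{a+1},\dots,R_l$, and $Z$ has the remaining $n-l$ sides.
(Reordering the coordinates affects only the sign of $D$.) Then $V(L)=|X|L^q$.
For a simplex $\sigma$ in $B=Z\times Y$, regarded as a current, set
$$f(\sigma)=\Phi_\#\big((\sigma\times[X])|_U\big).$$
Since $U$ misses $\partial B\times X$ and $B\times\partial X$, this is a
complex of cycles over $B$. It has degree $D$.

First we tighten $f$. Put $\delta=n^n\lambda V(L)<1/M$. A $p$-simplex of
diameter at most $r$ has volume at most $n^nr^p$. Hence $|f(\sigma)|\le\delta$
for every $q$-simplex of diameter at most $L$. By \eqref{sing}, a $p$-simplex
of diameter at most $r$ with $q<p\le\dim B$ satisfies
$$|f(\sigma)|\le\lambda^{(p+a)/k}\,|X|\,n^nr^p,$$
and we choose $r\le L$ so small that these bounds are all at most $\delta$.
Simplices of higher dimension are sent to $0$. Now keep $f$ only on the
simplices of $K_L(B)$ that have dimension at most $q$ or diameter at most $r$,
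and apply Lemma \ref{ext}. We obtain a complex of cycles $F$ of degree $D$ on
$K_L(B)$ with
$$|F(\sigma)|\le M\delta\qquad\text{whenever }\dim\sigma\ge q.$$

Next we assemble the slices. All sides of $Y$ are at least $L$, so there is a
fundamental cycle $y\in K_L(Y)$ with $\lesssim|Y|L^{a-l}$ simplices. The
formula
$$g(\tau)=F(\tau\times y)$$
defines a complex of cycles of degree $D$ on $K_L(Z)$. If $\dim\tau>n-l$, then
$g(\tau)=0$. Otherwise $\tau\times y$ consists of $\lesssim|Y|L^{a-l}$
simplices, each of dimension at least $l-a\ge q$. Therefore
$$|g(\tau)|\lesssim\delta\,|Y|L^{a-l}\lesssim\lambda\,|X|\,|Y|\,L^{k-l}
=\lambda\,L^{k-l}R_1\cdots R_l .$$
Lemma \ref{sweep} finishes the proof.
\end{proof}

It remains to choose $L$.

\begin{proof}[Proof of the Dilation Estimate]
Fix $j$ and $l$. Compose $\Phi$ with the linear map that divides the $i$-th
coordinate by $\min(S_i,S_{j+1})$. This map has $k$-dilation
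$(S_1\cdots S_jS_{j+1}^{k-j})^{-1}$, and it multiplies the right side of
\eqref{main} by exactly that number. So we may assume that
$S_1=\dots=S_{j+1}=1$.

Proposition \ref{tight}, with $k$ in place of $l$ and any sufficiently small
$L$, gives $\lambda V(R_k)=\lambda R_1\cdots R_k\gtrsim1$. Since $V$ is
continuous and $V(0)=0$, there is an $L\in(0,R_k]$ with
$1\lesssim\lambda V(L)\le\epsilon$. As $V(L)\le R_1\cdots R_jL^{k-j}$, this $L$
satisfies
$$L^{-1}\lesssim(\lambda R_1\cdots R_j)^{\frac1{k-j}}.$$
Proposition \ref{tight} now yields
$$D_l\,S_{j+1}\cdots S_l\ \lesssim\ \lambda L^{k-l}R_1\cdots R_l
\ \lesssim\ (\lambda R_1\cdots R_j)^{\frac{l-j}{k-j}}R_{j+1}\cdots R_l .$$
Since $R_1\cdots R_j=(Q_1\cdots Q_j)^{-1}$, this is \eqref{main}. Theorem 1
follows.
\end{proof}

\section{Building the embeddings}

As in \cite{G3}, the embedding in Theorem 2 is a folding map followed by a
linear map. The folding lemma is taken from there, and its planar case also
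appears in \cite{G4}. We include a proof, using the transfer argument familiar
from the theory of majorization \cite{HLP}.

\begin{lemma}\label{fold}
Let $T$ be a rectangle with sides $T_1\le\dots\le T_n$ such that
$S_1\cdots S_p\le T_1\cdots T_p$ for all $p$. Then $S$ has a $1$-expanding
embedding in $5^nT$.
\end{lemma}

\begin{proof}
Let $a\le t\le b$ and $h=ab/t$. We first fold an $a\times b$ rectangle into a
$5t\times5h$ rectangle. Take $\lceil2t/a\rceil$ parallel segments of length $h$
at spacing $2a$, join them at alternate ends by semicircles, and mollify the
tangent angle very slightly. This gives a unit-speed curve $\gamma$ of length
at least $2b$ and curvature at most $1/a$. Let $\nu$ be its unit normal. The
map
$$(u,s)\mapsto\gamma(2s)+u\,\nu(2s),\qquad |u|<a/2,\quad 0<s<b,$$
is an embedding whose partial derivatives are orthogonal and of length at least
$1$. Its image has width less than $4t+a\le5t$ and height less than
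$h+4a\le5h$.

Now induct on $n$. If $S_n\le T_1$, use the inclusion. Otherwise
$S_i\le T_1<S_{i+1}$ for some $i$. Fold these two sides with $t=T_1$, so that
$h=S_iS_{i+1}/T_1$ lies in $[S_i,S_{i+1}]$. This embeds $S$ in
$5((0,T_1)\times S')$, where $S'$ has ordered sides
$S_1,\dots,S_{i-1},h,S_{i+2},\dots,S_n$. The product of the first $p$ of them
is at most $T_1^p$ if $p<i$, and equals $S_1\cdots S_{p+1}/T_1$ if $p\ge i$. In
both cases it is at most $T_2\cdots T_{p+1}$. So the inductive hypothesis
applies to $S'$ and the rectangle with sides $T_2,\dots,T_n$.
\end{proof}

\begin{lemma}\label{lin}
Suppose that $P_{j,l}(R)\ge P_{j,l}(S)$ for all $0\le j<k\le l\le n$. Then a
diagonal map of $k$-dilation at most $1$ takes $R$ onto a rectangle $T$ as in
Lemma \ref{fold}.
\end{lemma}

\begin{proof}
Let $u(p)=\log(Q_1\cdots Q_p)$ for $p=0,\dots,n$, and let $w$ be the least
concave function with $w\ge u$. Then $w(0)=0$. The hypothesis reads
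$$(l-k)\,u(j)+(k-j)\,u(l)\le0 .$$
So $u(k)\le0$, and every chord of the graph of $u$ that passes over $k$ has
height at most $0$ there. That is, $w(k)\le0$.

The numbers $\mu_i=e^{w(i)-w(i-1)}$ are non-increasing, so the diagonal map
with these entries has $k$-dilation $\mu_1\cdots\mu_k=e^{w(k)}\le1$. The sides
$T_i=\mu_iR_i$ of its image satisfy
$$T_1\cdots T_p=e^{w(p)}R_1\cdots R_p\ge S_1\cdots S_p .$$
We check that they are in increasing order. If $\mu_p=\mu_{p+1}$, then
$T_p\le T_{p+1}$ is clear. Otherwise $w$ has a corner at $p$, so $w(p)=u(p)$
and the last inequality is an equality. Comparing it with the inequalities for
$p-1$ and $p+1$ gives $T_p\le S_p\le S_{p+1}\le T_{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Each $P_{j,l}$ is homogeneous of degree $k(l-j)/(k-j)\le n^2$. So if
$C(n)=5^{n^3}$, then Lemma \ref{lin} applies to $R$ and $5^nS$, and produces a
rectangle $T$. By Lemma \ref{fold} and rescaling, $S$ has a $1$-expanding, and
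hence $k$-expanding, embedding in $T$. Follow it by the inverse of the diagonal
map, which is a $k$-expanding map from $T$ onto $R$.
\end{proof}

\end{document}
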